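# General Controllability of the Liouville Equation for Identical Particles and the Exact Class of μ-space Equations That It Can Produce

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which evolution equations in μ-space can arise from the Liouville equation for identical particles with an arbitrary interaction. The particles move on a $d$-dimensional torus in a common external field with $2d^2$ time-dependent Fourier coefficients. If the potential is not a sum of one-body terms, every measure-preserving rearrangement of the unordered $N$-particle phase space can be approximated in an arbitrarily short time. Hence the one-particle density obeys an equation of Liouville form for all such fields only when there is no interaction. We then find the law that replaces this equation. As $N\to\infty$, a continuous μ-space evolution on a compact set of data is produced by fields independent of the datum if and only if it never brings the Boltzmann entropy below its initial value. No condition is placed on the density, the coupling strength or the number of particles in a collision, and singular repulsive potentials are allowed for $d\ge2$.

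## 1 Introduction

The state of $N\ge2$ identical particles on the torus $\mathbb T=\mathbb R^d/\mathbb Z^d$ is a point $z=(z_1,\dots,z_N)$ of $\Gamma=M^N$. Each $z_i=(q_i,p_i)$ lies in the μ-space $M=\mathbb T\times\mathbb R^d$. We consider Hamiltonians with separated momentum and space variables,

$$H=\sum_{i=1}^N\frac{|p_i|^2}{2}+V(q_1,\dots,q_N)+\sum_{i=1}^N u(t,q_i).\tag{1}$$

The potential $V$ is symmetric and of one of two types:

- it is smooth on $\mathbb T^N$; or
- $d\ge2$, it is smooth where the $q_i$ are distinct, and it tends to $+\infty$ at collisions.

We call $V$ *additive* if $V=\sum_iU(q_i)$ with $U$ smooth, and *interacting* otherwise. Every nonconstant pair potential of these types is interacting, including the periodic repulsive Coulomb and Lennard-Jones potentials with any positive coupling constant.

The external field $u$, called the *control*, is piecewise constant in $t$. It takes values in the $2d^2$-dimensional space

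$$\mathcal U=\operatorname{span}\{\cos2\pi k\cdot q,\ \sin2\pi k\cdot q:\ k\in\mathbb Z^d,\ 0<|k|^2\le2\}.$$

Energy conservation on each time interval gives a global flow $\Phi_t$, which preserves Lebesgue measure and commutes with permutations of the particles. A symmetric density $F(t)=F(0)\circ\Phi_t^{-1}$ solves the Liouville equation

$$\partial_tF+\sum_i\big(p_i\cdot\nabla_{q_i}F-\nabla_{q_i}H\cdot\nabla_{p_i}F\big)=0.\tag{2}$$

Its one-particle marginal $f$ formally satisfies $\partial_tf+p\cdot\nabla_qf+\nabla_p\cdot(af)=0$, where $a(t,q,p)$ is the mean force on a particle known to be at $(q,p)$. If $\nabla_p\cdot a=0$, this takes the Liouville form

$$\partial_tf+\mathbf v\cdot\nabla f=0,\qquad\mathbf v=(p,a).\tag{3}$$

Jesudason [1] proposed Eq. (3) as a μ-space equation for arbitrary potentials and densities. He also argued that separated Hamiltonians generate only linear motion. Equation (3) is established in mean-field limits, for smooth forces [2,3] and recently for Coulomb forces [4,5]. In dilute gases the Boltzmann equation takes its place [6,7]. Each of these results concerns a particular scaling.

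We ask which μ-space laws are compatible with (1) when no scaling is imposed. Theorem 1 identifies the motions in $\Gamma$ that any interaction generates. Theorem 2, the main result, deduces that an entropy inequality is the only restriction in μ-space.

## 2 Test of the separated Hamiltonian and its consequences

Write $|E|$ for Lebesgue measure, $\|\cdot\|$ for the $L^1$ norm, and $\Phi_*F=F\circ\Phi^{-1}$. Maps are defined up to null sets. A map of $M$ acts on $\Gamma$ by moving all particles at once. The flow with $u=0$ is denoted by $\Phi^0_t$.

For finite lists in $L^1(\Gamma)$, write $(F_j)\Rightarrow(G_j)$ if, for every $\varepsilon>0$, some control of duration less than $\varepsilon$ has a flow $\Phi$ with $\|\Phi_*F_j-G_j\|<\varepsilon$ for all $j$. This relation is transitive. A measure-preserving bijection $\Psi$ is *attainable* if $(F_j)\Rightarrow(\Psi_*F_j)$ for every list. A *protocol* is a finite composition of attainable maps and flows of (1), and its duration is the total duration of those flows. We use two elementary facts.

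**(A)** If protocols $\Lambda_n$ have durations tending to zero and $\Lambda_{n*}F_j\to G_j$, then $(F_j)\Rightarrow(G_j)$. Indeed, all factors are isometries of $L^1$, so the attainable ones can be replaced one at a time by short flows, with arbitrarily small total error.

**(B)** If measure-preserving bijections $\Lambda_n$ converge to another one, $\Psi$, in measure on sets of finite measure, then $\Lambda_{n*}F\to\Psi_*F$ in $L^1$. For an indicator $F$, testing against $C_c(\Gamma)$ gives weak convergence in $L^2$, and equality of norms makes it strong. For indicators this is also $L^1$ convergence, and indicators span a dense subspace.

In particular, a measure-preserving bijection that is a limit in measure of protocols of vanishing duration is attainable.

**Lemma 1.** *Let $\mathbb T$ be divided into finitely many cubes, on each of which $b$ is the gradient of a smooth function. Then the kick $K_b(q,p)=(q,p+b(q))$ is attainable.*

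**Proof.** Let $\mathcal K$ be the set of $\varphi\in C^\infty(\mathbb T)$ for which $K_{\nabla\varphi}$ is attainable. It contains the constants and is closed under sums and $C^1$ limits. Applying $u=-\varphi/\tau$ for a time $\tau\to0$ shows that $\mathcal U\subset\mathcal K$.

Suppose that all real multiples of $\varphi$ lie in $\mathcal K$. At each collision-free configuration, the protocol $K_{-\nabla\varphi/\sqrt\tau}\,\Phi^0_\tau\,K_{\nabla\varphi/\sqrt\tau}$ sends

$$(q_i,p_i)\longmapsto\big(q_i+\sqrt\tau\,\nabla\varphi(q_i)+O(\tau),\ \ p_i-\nabla^2\varphi(q_i)\nabla\varphi(q_i)+O(\sqrt\tau)\big).$$

Hence $-\frac12|\nabla\varphi|^2\in\mathcal K$.

Let $\mathcal U_k$ be the span of $\cos2\pi k\cdot q$ and $\sin2\pi k\cdot q$, and call $k$ *good* if $\mathcal U_k\subset\mathcal K$. Take $k,l$ good, $\varphi\in\mathcal U_k$ and $\psi\in\mathcal U_l$. Let $\tilde\varphi,\tilde\psi$ be their shifts by a quarter period. Then $\mathcal K$ contains

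$$-\tfrac12\big(|\nabla(\varphi+\psi)|^2+|\nabla\tilde\varphi|^2+|\nabla\tilde\psi|^2\big)=\text{const}-\nabla\varphi\cdot\nabla\psi .$$

By bilinearity it contains the linear span of these products. Thus $k\pm l$ are good whenever $k\cdot l\ne0$.

We show by induction on $\sum_j|k_j|$ that every $k$ is good. Suppose that $|k|^2>2$.

- If some $|k_j|\ge2$, add $\operatorname{sgn}(k_j)e_j$ to the good vector $k-\operatorname{sgn}(k_j)e_j$.
- Otherwise choose $i\ne j$ with $k_i,k_j\neq0$. Add $k_ie_i+k_je_j$ to the good vector $k-k_je_j$, and then subtract $k_ie_i$.

All the scalar products involved are nonzero. Density of trigonometric polynomials gives $\mathcal K=C^\infty(\mathbb T)$. Finally, cut off the potentials of $b$ near the faces of the cubes. The resulting kicks converge to $K_b$ almost everywhere. ∎

A *cell* of mesh $1/n$ is a product $Q\times R$ of a position cube and a momentum cube from the grid of side $1/n$. A *swap* exchanges two disjoint translates of a set and fixes everything else.

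**Lemma 2.** *Every measure-preserving bijection of $M$ is attainable.*

**Proof.** *(i) Permutations of position cubes.* Let $\sigma q=q+b(q)$ permute position cubes by translations, and put $P_\sigma(q,p)=(\sigma q,p)$. If $d\ge2$, then for almost every configuration the points $q_i+sb(q_i)$ stay distinct for $0\le s\le1$. Indeed, a collision confines some $q_i-q_j$ to one of finitely many segments. For both types of $V$, the forces are therefore bounded near this path, and

$$K_{-b\circ\sigma^{-1}/\tau}\,\Phi^0_\tau\,K_{b/\tau}\longrightarrow P_\sigma\quad\text{almost everywhere as }\tau\to0 .$$

*(ii) Free flight.* We claim that $D_t(q,p)=(q+tp,p)$ is attainable for every real $t$. Write $q=k/n+l/n^2+r$ with $k,l\in\{0,\dots,n-1\}^d$ and $r\in[0,n^{-2})^d$. Let $\sigma_n$ exchange the digits $k$ and $l$. It is an involution that permutes cubes, and $\sigma_nq=nq+O(1/n)$ on $\mathbb T$, uniformly in $q$.

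For $t>0$, apply $P_{\sigma_n}\Phi^0_{t/n}P_{\sigma_n}$. Suppose that the momenta are bounded and the points $\sigma_nq_i$ are at least $\rho$ apart. Then each momentum changes by $O(1/n)$, and the final position is

$$\sigma_n\big(\sigma_nq_i+tp_i/n+O(n^{-2})\big)=q_i+tp_i+O(1/n).$$

The excluded positions have measure $O(\rho^d)$, uniformly in $n$. So the protocol converges in measure to $D_t$.

The involution $(k,l)\mapsto(n-1-l,\,n-1-k)$, taken componentwise, equals $-nq+O(1/n)$. It gives $D_{-t}$ in the same way.

*(iii) Swaps of cells.* Identify $\mathbb T$ with $[0,1)^d$ and let $1/\varepsilon$ be an integer. The map $J=D_\varepsilon K_{-q/\varepsilon}D_\varepsilon$ and its inverse are attainable. For almost every $(q,p)$ and all sufficiently small $\varepsilon$,

$$J(q,p)=(\varepsilon p,\,-q/\varepsilon).$$

If $\sigma$ swaps the position cubes $\varepsilon R_1$ and $\varepsilon R_2$, then $J^{-1}P_\sigma J$ converges almost everywhere to the swap of the momentum cubes $R_1$ and $R_2$.

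Let $s$ be a finite product of disjoint momentum swaps, and let $Q$ be a position cube. As the constant vector $c$ tends to infinity,

$$K_{-c1_Q}\,s\,K_{c1_Q}\,s$$

converges pointwise to the map $C(Q,s)$ that applies $s$ exactly when $q\in Q$. Hence $Q\times R_1$ and $Q\times R_2$ can be swapped.

Next let $s$ swap $-Q_1/\varepsilon$ and $-Q_2/\varepsilon$. Then $J^{-1}C(\varepsilon R,s)J$ converges almost everywhere to the swap of $Q_1\times R$ and $Q_2\times R$. These two kinds of swap generate all finite permutations of cells.

*(iv) General maps.* The grid averages of an indicator $1_E$ converge to it in $L^1$. Therefore the union of the cells more than half covered by $E$ converges to $E$ in measure, and disjoint sets give disjoint unions.

Let $\theta$ be a measure-preserving bijection of $M$, and let $E_1,\dots,E_r$ be disjoint sets of finite measure. After discarding surplus cells, $E_j$ and $\theta E_j$ are approximated by equal numbers of cells. Thus there are cell permutations $\theta_n$ with $|\theta_nE_j\,\triangle\,\theta E_j|\to0$. Indicators of product sets span a dense subspace of $L^1(\Gamma)$, so $\theta$ is attainable by (A). ∎

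The interaction enters through the next lemma. Let $w(x;Y)$ be a component of the force $-\nabla_{q_1}V$ on a particle at $x$ when the others occupy the set $Y$ of $N-1$ points.

**Lemma 3.** *Let $V$ be interacting and $m\ge N-1$. There are distinct points $x,y_0,\dots,y_m$ and a component of the force for which the following two averages differ:*

- *$w_0$, the average of $w(x;Y)$ over the $(N-1)$-subsets $Y$ of $\{y_1,\dots,y_m\}$;*
- *$w_1$, the average of $w(x;\{y_0\}\cup I)$ over the $(N-2)$-subsets $I$ of $\{y_1,\dots,y_m\}$.*

**Proof.** Suppose not. Then $w_1$ never depends on $y_0$. Fix distinct $x,y,y'$ and a component, and put $r=N-2$. For $r$-subsets $I$ of $X=\mathbb T\setminus\{x,y,y'\}$, define

$$G(I)=w(x;\{y\}\cup I)-w(x;\{y'\}\cup I).$$

The sum of $G$ over the $r$-subsets of any $m$-subset of $X$ is zero.

Fix $I_0$ and an $m$-subset $Z\subset X\setminus I_0$. Let $A_i$ be the sum of $G(I)$ over those $I\subset I_0\cup Z$ with $|I\cap I_0|=i$. Add the vanishing sums over all $m$-subsets of $I_0\cup Z$ that meet $I_0$ in $j$ points. This gives

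$$\sum_{i\le j}c_{ij}A_i=0,\qquad c_{jj}=\binom{m-r+j}{j}>0,\qquad0\le j\le r.$$

By induction all $A_j$ vanish, and so $G(I_0)=A_r=0$.

Moving the other particles one at a time now shows that $\nabla_{q_i}V=b(q_i)$ away from collisions, with $b$ smooth on $\mathbb T$. The force is then bounded, which excludes singular $V$. For smooth $V$ we have $b=\nabla U$ with $U=V(\cdot,Y)$, and $V-\sum_iU(q_i)$ is constant. So $V$ is additive, a contradiction. ∎

Fix a finite family $\mathcal C$ of cells of one mesh. A *pattern* is an $N$-subset $\omega\subset\mathcal C$. Let $Y_\omega\subset\Gamma$ be the set of configurations with one particle in each cell of $\omega$. All these sets have the same measure. An injective map $\pi$ on a family of patterns is *realizable* if $(1_{Y_\omega})\Rightarrow(1_{Y_{\pi\omega}})$ on that family.

For distinct cells $A,B,B'$, define $\mathrm{Sw}(A;B,B')$ on the patterns that do not contain both $B$ and $B'$. It exchanges $B$ and $B'$ if $A\in\omega$, and otherwise does nothing.

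**Lemma 4.** *If $V$ is interacting, then $\mathrm{Sw}(A;B,B')$ is realizable.*

**Proof.** Let $C_1,\dots,C_m$ be the other cells, enlarging $\mathcal C$ so that $m\ge N-1$. Take the points given by Lemma 3, and number the axes so that $w$ is the first component. Let $Q,Q_0,\dots,Q_m$ be disjoint cubes of small side $\eta$ centred at $x,y_0,\dots,y_m$.

Choose $L$ so that $\eta^dL^d$ is the volume of a cell, and put

$$R=[0,L)^d,\qquad R'=[0,2L)\times[0,L)^{d-1}.$$

Cut $R'$ in the first direction into $2n$ slabs of width $\delta=L/n$. Let $R_{\rm e}$ and $R_{\rm o}$ be the unions of the even and odd slabs. Since the measures match, there is a measure-preserving bijection $\Theta$ of $M$ with

$$A\mapsto Q_0\times R,\qquad C_i\mapsto Q_i\times R,\qquad B\mapsto Q\times R_{\rm e},\qquad B'\mapsto Q\times R_{\rm o}.$$

Set $t=\delta/|w_1-w_0|$ and $\tau=t/m!$. For a permutation $\pi$ of $\{1,\dots,m\}$, let $P_\pi$ translate each $Q_i$ onto $Q_{\pi(i)}$. Let $K$ subtract $tw_0e_1$ from the momentum of any particle in $Q$. By Lemma 2,

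$$\Lambda=\Theta^{-1}\,K\,\prod_\pi\big(P_\pi^{-1}\Phi^0_\tau P_\pi\big)\,\Theta$$

is a protocol of duration $t$. The factors of the product may be taken in any order.

Start uniformly in $Y_\omega$. After $\Theta$, the particles are, up to their labels, independent and uniform in their regions, with at most one in each position cube. For fixed $\eta$ the momenta and forces are bounded. Hence, with probability $1-o(1)$ as $n\to\infty$, no flight or kick takes a particle out of its current cube or its box $R$ or $R'$. This settles the case in which $\omega$ contains neither $B$ nor $B'$.

Otherwise exactly one particle is in $Q$. During the flight labelled by $\pi$, its first momentum component gains $\tau\,(w(x;Y_\pi)+O(\eta))$, where $Y_\pi$ is the set of centres of the other occupied cubes. The constant in $O(\eta)$ is a Lipschitz bound for $\nabla V$ near finitely many collision-free configurations, so it is independent of $\eta$ and $n$.

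As $\pi$ varies, $Y_\pi$ runs uniformly through the sets defining $w_1$ if $A\in\omega$, and through those defining $w_0$ if $A\notin\omega$. The net gain after $K$ is therefore

$$\pm\delta+O(\eta\delta)\quad\text{if }A\in\omega,\qquad O(\eta\delta)\quad\text{if }A\notin\omega .$$

This momentum component is initially uniform within its slab. With probability $1-O(\eta)-o(1)$, the parity of the slab thus changes in the first case and is preserved in the second.

So $\Lambda$ sends that fraction of $Y_\omega$ into the required set, which has the same measure. Let $n\to\infty$, then $\eta\to0$, and use (A). ∎

**Theorem 1.** *Let $V$ be interacting. Let $(E_j)$ and $(E'_j)$ be two finite lists of disjoint symmetric subsets of $\Gamma$ with $|E_j|=|E'_j|<\infty$. Then $(1_{E_j})\Rightarrow(1_{E'_j})$.*

**Proof.** We first show that every permutation of the patterns of $\mathcal C$ is realizable. Any two patterns are joined by a chain in which one cell changes at a time. It therefore suffices to transpose $\omega_0\cup\{B_0\}$ and $\omega_0\cup\{B'_0\}$, where $\omega_0=\{A_1,\dots,A_{N-1}\}$, while fixing all other patterns.

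Take new cells $B_1,\dots,B_{N-1}$ and $B'_1,\dots,B'_{N-1}$ outside $\mathcal C$, and perform three steps.

1. For $j=1,\dots,N-1$, apply $\mathrm{Sw}(A_j;B_{j-1},B_j)$ and $\mathrm{Sw}(A_j;B'_{j-1},B'_j)$.
2. Swap $B_{N-1}$ and $B'_{N-1}$, using Lemma 2.
3. Repeat the operations of step 1 in reverse order.

At most one $B_j$ and at most one $B'_j$ are occupied at any stage, so Lemma 4 applies throughout. In step 1, a particle in $B_0$ or $B'_0$ reaches the last cell of its chain exactly when all the $A_j$ are occupied. The two chosen patterns are therefore exchanged. For every other pattern, step 2 does nothing and step 3 undoes step 1.

Now approximate each $E_j$ and $E'_j$ by the products of cells that it more than half covers, as in Lemma 2(iv). Products with a repeated factor have total measure tending to zero, since they concentrate near the collision set. By symmetry, the remaining products form unions of sets $Y_\omega$.

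After discarding surplus patterns, $E_j$ and $E'_j$ are represented by equal numbers of them. A permutation of patterns then maps one list to the other, with an error that tends to zero with the mesh. ∎

**Corollary 1.** *Let $V$ be interacting, let $\nu$ be a probability measure on $(0,T]$, and let $(E_j)$ be as in Theorem 1. Let $(Z_j(t))$ be a list of disjoint symmetric sets with $|Z_j(t)|=|E_j|$, constant on each interval of a finite partition $(t_{l-1},t_l]$ of $(0,T]$. Then a control can make*

$$\int\sum_j|\Phi_tE_j\,\triangle\,Z_j(t)|\,\nu(dt)$$

*arbitrarily small. In particular, the $L^1$ closure of the densities reachable at time $T$ from a symmetric density $F$ consists exactly of the symmetric densities equimeasurable with $F$.*

**Proof.** By (B), we can refine the partition so that the uncontrolled flow changes the target sets by as little as we wish during any one interval. At the start $t'$ of each interval, use Theorem 1 to steer the sets $\Phi_{t'}E_j$ close to their targets. Then switch off the field.

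The steering intervals $(t',t'+\tau]$ have arbitrarily small total $\nu$-measure, and the integrand is bounded. This proves the first assertion.

For the second, take $\nu=\delta_T$ and approximate $F$ by a step function on its level sets. Conversely, every flow preserves equimeasurability, and this property is closed in $L^1$. ∎

**Corollary 2.** *For each $N\ge2$, the μ-space density is transported by a flow, as in Eq. (3), for all controls and all product initial data if and only if $V$ is additive.*

**Proof.** For additive $V$ the particles follow a one-body Hamiltonian flow independently. Suppose that $V$ is interacting, and start from $F=1_E^{\otimes N}$ with $|E|=1$.

Choose disjoint $E_1,E_2\subset M$ with $N|E_1||E_2|^{N-1}=1$. By Corollary 1, we can approach the uniform density on the configurations with one particle in $E_1$ and the rest in $E_2$. Its one-particle marginal equals $1/(N|E_1|)$ on $E_1$, which is arbitrarily large. Transport by a flow would preserve the bound $f\le1$. ∎

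### 2.1 Discussion of Theorem 1

For (1), the terms $\partial\dot q/\partial q$ and $\partial\dot p/\partial p$ vanish separately, as observed in [1]. Constant velocity does not follow, because $\dot q$ depends on $p$ and $\dot p$ on $q$. The derivation of Eq. (3) in [1] also exchanges the divergence with an average whose conditional law depends on $p$. Corollary 2 shows that this step cannot be repaired for driven interacting systems.

The closest earlier result is that of Kazandjian, Pozzoli and Sigalotti [8]. For one particle on $\mathbb T$ in a smooth potential, they show that $2d$ controls approximately reach every equimeasurable density in arbitrarily short time. Applied to $\mathbb T^N$, their theorem uses $2dN$ controls that distinguish the particles. Theorem 1 uses one field common to all particles and a number of controls independent of $N$. It allows singular forces and identifies exactly which potentials work.

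Lemmas 1 and 2 adapt the one-particle theory to this setting. The generation of Fourier modes follows [9,10], and approximation by cell permutations follows [8,11]. The linear algebra in Lemma 3 is the rank property of inclusion matrices [12]. Controlled swaps and the undoing of intermediate steps come from reversible computing [13,14]. For individually addressable qubits, the universality of any entangling interaction was proved in [15].

The new step is Lemma 4. It obtains a controlled swap from an arbitrarily weak force between indistinguishable classical particles, by storing one bit in a fine digit of the momentum.

## 3 Development of the admissible evolution equations in μ-space

Let $\mathcal P$ be the set of probability densities on $M$ with finite kinetic energy. Define

$$\mathcal E(g)=\tfrac12\int|p|^2g,\qquad S(g)=-\int g\log g,\qquad\|g\|_*=\int(1+|p|^2)|g| .$$

On $\mathcal P$ the entropy $S$ is concave and takes values in $[-\infty,\infty)$. For $z\in\Gamma$, put $\mu_N=N^{-1}\sum_i\delta_{z_i}$ and $\mathcal E_N=\sum_i|p_i|^2/2N$.

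For a symmetric probability density $F$ with marginals $F_k$, set

$$\Delta_N(F,g)=\sum_{k=1}^{N-1}2^{-k}\|F_k-g^{\otimes k}\|+\int\min\{1,|\mathcal E_N-\mathcal E(g)|\}\,F .\tag{4}$$

Thus $\Delta_N\to0$ means that every fixed marginal converges in $L^1$ and that the kinetic energy per particle converges in probability. The function $\Delta_N$ is convex in $F$, and

$$|\Delta_N(F,g)-\Delta_N(F',g')|\le2\|F-F'\|+2\|g-g'\|_* .\tag{5}$$

**Lemma 5.** *Let $h\in\mathcal P$, $s>S(h)$ and $C>0$. There are a bounded continuous function $\varphi$ and a number $c>\int\varphi h$ such that, for all $N$,*

$$\big|\{z:\ \textstyle\int\varphi\,d\mu_N<c,\ \mathcal E_N\le C\}\big|\le e^{Ns}.$$

**Proof.** Choose $\gamma>0$ with $S(h)+\gamma C<s$. The Donsker–Varadhan formula [16, Lemma 6.2.13] states that the relative entropy of $h$ with respect to a probability measure $m$ is $\sup_{\varphi\in C_b}\{-\int\varphi h-\log\int e^{-\varphi}dm\}$. Taking $m$ proportional to $e^{-\gamma|p|^2/2}$ gives

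$$\inf_{\varphi\in C_b}\Big\{\int\varphi h+\log\int e^{-\varphi-\gamma|p|^2/2}\Big\}=S(h)-\gamma\mathcal E(h)\le S(h).$$

So there are $\varphi$ and $c>\int\varphi h$ with $c+\gamma C+\log\int e^{-\varphi-\gamma|p|^2/2}<s$. The indicator of the set in question is at most

$$e^{N(c+\gamma C)}\prod_ie^{-\varphi(z_i)-\gamma|p_i|^2/2}.$$

Integration proves the bound. ∎

**Lemma 6.** *Let $g_1,\dots,g_r\in\mathcal P$ and let $s_j<S(g_j)$ be real numbers. There is a sequence $\beta_N\to0$ with the following property for all large $N$. Given finitely many numbers $v_{j\alpha}>0$ with $\sum_\alpha v_{j\alpha}\le e^{Ns_j}$, there are disjoint symmetric sets $Z_{j\alpha}\subset\Gamma$ with $|Z_{j\alpha}|=v_{j\alpha}$ and*

$$\Big\|\int_{\mathbb T}\Big(\frac{1_{Z_{j\alpha}}}{v_{j\alpha}}-g_j^{\otimes N}\Big)dq_N\Big\|\le\beta_N .\tag{6}$$

**Proof.** Take $s_j<s'_j<S(g_j)$. By the law of large numbers, the set $\{g_j^{\otimes N}\le e^{-Ns'_j}\}$ has $g_j^{\otimes N}$-probability tending to one. Restrict $g_j^{\otimes N}$ to this set, average over products of cells of a sufficiently fine common mesh $1/n$, and normalize.

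We obtain symmetric probability densities $G_j$, constant on products of cells. They satisfy $\|G_j-g_j^{\otimes N}\|\to0$ and, for large $N$,

$$G_j\le2e^{-Ns'_j}\le e^{-Ns_j}/r .$$

Let $\xi(z)$ be the fractional part of $n\sum_iq_i^1$, where $q_i^1$ is the first coordinate of $q_i$. For each $j$, choose disjoint intervals $I_{j\alpha}\subset[0,e^{Ns_j})$ of lengths $v_{j\alpha}$. Put

$$Z_{j\alpha}=\Big\{z:\ G_j(z)>0,\ \ \xi(z)\in\frac{j-1}{r}+G_j(z)\,I_{j\alpha}\Big\}.$$

These sets are symmetric. They are disjoint because $G_jI_{j\alpha}\subset[0,1/r)$.

When $q_N^1$ crosses a cell with all other variables fixed, $G_j$ is constant and $\xi$ is uniform on $[0,1)$. Therefore

$$\int1_{Z_{j\alpha}}\,dq_N=v_{j\alpha}\int G_j\,dq_N ,$$

which gives both assertions. ∎

Let $\mathcal D\subset\mathcal P$ be compact for $\|\cdot\|_*$, with $S>-\infty$ on $\mathcal D$. An *evolution law* is a continuous map $(t,f)\mapsto g_t[f]$ from $[0,T]\times\mathcal D$ to $(\mathcal P,\|\cdot\|_*)$. The solution operator of any μ-space equation that is well posed in this sense is an example.

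**Theorem 2.** *For each $N\ge2$, let $V_N$ be any interacting potential, and let $F_N^f(t)$ solve Eq. (2) with initial datum $f^{\otimes N}$. For every evolution law, the following are equivalent.*

**(a)** *$S(g_t[f])\ge S(f)$ for all $f\in\mathcal D$ and $0<t\le T$.*

**(b)** *For every probability measure $\nu$ on $(0,T]$, there are controls $u_N$, independent of $f$, such that*

$$\lim_{N\to\infty}\ \sup_{f\in\mathcal D}\int\Delta_N\big(F_N^f(t),\,g_t[f]\big)\,\nu(dt)=0 .$$

**Proof.** *(b) implies (a).* Take $\nu=\delta_t$ and write $g=g_t[f]$. Suppose that $S(g)<s<s'<S(f)$. Let $Y$ be the set in Lemma 5 for $h=g$ and $C=\mathcal E(g)+1$. Convergence of the first two marginals and of the energy gives $\int_YF^f_N(t)\to1$.

On the other hand, $F_N^f(t)$ is equimeasurable with $f^{\otimes N}$. Hence

$$\int_YF_N^f(t)\le\int_{\{f^{\otimes N}>e^{-Ns'}\}}f^{\otimes N}+e^{N(s-s')}.$$

The right side tends to zero by the law of large numbers, a contradiction.

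*(a) implies (b).* Fix $\varepsilon>0$. We construct controls for which the upper limit in (b) is $O(\varepsilon)$, with an absolute constant. A diagonal choice then completes the proof.

*Step 1: discretizing the law.* Choose continuous functions $\psi_i$, bounded by one, that separate probability measures. Put

$$\varrho(\mu,\mu')=\sum_{i\ge1}2^{-i}\Big|\int\psi_i\,d(\mu-\mu')\Big|.$$

Under $f^{\otimes N}$, the mean of $\varrho(\mu_N,f)$ is at most $N^{-1/2}$. By compactness, $\varrho$ induces the norm topology on $\mathcal D$. So there are $\rho>0$ and a finite partition $(t_{l-1},t_l]$ of $(0,T]$ such that

$$\|g_t[f]-g_{t_l}[h]\|_*<\varepsilon\quad\text{whenever }t\in(t_{l-1},t_l]\text{ and }\varrho(f,h)<2\rho .\tag{7}$$

For each $h\in\mathcal D$, mix $g_{t_l}[h]$ with a small amount of a Maxwellian of larger entropy. By (a) and concavity, this gives $g_l^h\in\mathcal P$ and a number $s^h$ with

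$$\|g_l^h-g_{t_l}[h]\|_*<\varepsilon,\qquad S(h)<s^h<\min_lS(g_l^h).\tag{8}$$

*Step 2: sorting the initial configurations.* Let $C=\varepsilon^{-1}\sup_{\mathcal D}\mathcal E$. Take $\varphi^h,c^h$ from Lemma 5 for $h$, $s^h$ and $C$. The symmetric set

$$X^h=\Big\{z:\ \varrho(\mu_N,h)<\rho,\ \int\varphi^h\,d\mu_N<c^h,\ \mathcal E_N\le C\Big\}$$

has measure at most $e^{Ns^h}$. The relatively open sets

$$\Big\{f\in\mathcal D:\ \varrho(f,h)<\frac\rho2,\ \int\varphi^hf<\frac12\Big(c^h+\int\varphi^hh\Big)\Big\}$$

cover $\mathcal D$ and do not depend on $N$. Choose a finite subcover, indexed by $h_1,\dots,h_r$, and put $X_j=X^{h_j}\setminus\bigcup_{i<j}X^{h_i}$.

Call $j$ *correct for $f$* if $\varrho(f,h_j)<2\rho$. By the Chebyshev and Markov inequalities, a configuration with law $f^{\otimes N}$ lies in a correct $X_j$ with probability at least $1-\varepsilon-o(1)$, uniformly in $f\in\mathcal D$.

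For fixed $N$, the family $\{f^{\otimes N}:f\in\mathcal D\}$ is compact in $L^1$. Using the level sets of a finite net, partition the $X_j$ into finitely many symmetric sets $E_{j\alpha}$ of positive measure such that, for all $f\in\mathcal D$,

$$\sum_j\Big\|f^{\otimes N}1_{X_j}-\sum_\alpha\lambda_{j\alpha}(f)\frac{1_{E_{j\alpha}}}{|E_{j\alpha}|}\Big\|<\varepsilon,\qquad\lambda_{j\alpha}(f)=\int_{E_{j\alpha}}f^{\otimes N}.\tag{9}$$

*Step 3: steering.* For each $l$, apply Lemma 6 to the densities $g_l^{h_j}$, with $s_j=s^{h_j}$ and $v_{j\alpha}=|E_{j\alpha}|$. Call the resulting sets $Z^l_{j\alpha}$. Write $l(t)$ for the index of the interval containing $t$. Corollary 1 gives a control, independent of $f$, with

$$\int\sum_{j,\alpha}\frac{|\Phi_tE_{j\alpha}\,\triangle\,Z_{j\alpha}^{l(t)}|}{|E_{j\alpha}|}\,\nu(dt)<\varepsilon .\tag{10}$$

Let $G^f(t)$ be the probability density proportional to

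$$\sum_{j\text{ correct for }f}\ \sum_\alpha\lambda_{j\alpha}(f)\frac{1_{Z^{l(t)}_{j\alpha}}}{|E_{j\alpha}|}.$$

Step 2 and Eq. (10) give

$$\int\|F_N^f(t)-G^f(t)\|\,\nu(dt)\le O(\varepsilon)+o(1),$$

uniformly in $f$.

By Eq. (6) and the law of large numbers for the energy, the uniform density on $Z^l_{j\alpha}$ is at $\Delta_N$-distance $o(1)$ from $g_l^{h_j}$, uniformly in $j,\alpha,l$. For correct $j$, Eqs. (7) and (8) give $\|g_{l(t)}^{h_j}-g_t[f]\|_*<2\varepsilon$. Convexity and Eq. (5) now yield

$$\Delta_N(G^f(t),g_t[f])\le4\varepsilon+o(1).$$

A second use of Eq. (5) finishes the proof. ∎

**Corollary 3.** *Let $f\in\mathcal P$ have finite entropy. Among the states reachable from $f$ in the sense of Theorem 2, the least kinetic energy is*

$$\frac{d}{4\pi e}\exp\big(2S(f)/d\big).$$

**Proof.** By Theorem 2, the reachable states are those with $S(g)\ge S(f)$. A centred, spatially uniform Maxwellian of temperature $\theta$ maximizes the entropy at energy $d\theta/2$. Its entropy is $\frac d2\log(2\pi e\theta)$. Equating this with $S(f)$ gives the value. ∎

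Under an incompressible μ-space flow, the energy is bounded below by that of the decreasing rearrangement of $f$, which is Gardner's bound [17]. For $d=1$, the uniform density on $\mathbb T\times[-R,R]$ already attains this bound. Corollary 3 shows that any interaction allows its energy to be lowered by the further factor $6/(\pi e)$. Unlike stochastic cooling [18], this uses no measurement or feedback.

**Remark 1.** The necessity of (a) is the classical Gibbs–Jaynes argument [19]. For finite-state systems on which arbitrary reversible operations are permitted, the sufficiency of entropy is known through typicality [20,21]. Lemma 6 is a continuous version of that idea, and Step 2 borrows the principle of universal source coding. Theorem 2 obtains sufficiency from Newton's equations with a prescribed interaction, for a whole evolution law at once.

**Remark 2.** The energy term in Eq. (4) is essential. Without it, statement (b) holds for every evolution law. Indeed, Eq. (8) then needs only $L^1$ closeness. This can always be arranged by taking a bounded, compactly supported approximation and adding a small fraction of a sufficiently hot Maxwellian.

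**Remark 3.** The driving can be made conservative with one additional degree of freedom. Smooth the control in time, which changes the densities arbitrarily little by (B). Then use the separated autonomous Hamiltonian

$$\frac{P^2}{2\mathfrak m}+\sum_i\frac{|p_i|^2}2+V_N(q)+\sum_iu_N(X,q_i).$$

In the variables $X$ and $W=P/\mathfrak m$, one has $\dot X=W$ and $\dot W=O(1/\mathfrak m)$. As $\mathfrak m\to\infty$, the flow converges pointwise to the measure-preserving flow in which the particles feel $u_N(X_0+W_0t,\cdot)$.

Start $(X,W)$ independently of the particles, with a density concentrated near $(0,1)$, and take $\mathfrak m$ large. By (B), the particle density is then arbitrarily close to the controlled one at each time, uniformly in $f\in\mathcal D$. Thus every law satisfying (a) is also produced by conservative Hamiltonians of this form.

Theorem 2 applies to every well-posed kinetic equation with an $H$-theorem for $S$. It also applies to evolutions in which the entropy rises and later returns to its initial value. The measure $\nu$ may give weight to the whole interval and to prescribed instants. Uniform convergence in time is not asserted, because the momenta are large during the short steering intervals.

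The controls depend on $N$, and the proof gives no useful bound on their size. There is therefore no conflict with the limits in [2–7], and nothing is claimed about an undriven gas with a fixed potential. It remains open how fast the field must grow with $N$ before laws other than the Vlasov equation become accessible in the mean-field scaling.

## References

1. C. G. Jesudason, *General non-applicability of the Liouville equation in statistical mechanics and a new μ-space stochastic equation for dynamical systems*, arXiv preprint (September 2000).
2. W. Braun and K. Hepp, Commun. Math. Phys. **56** (1977), 101.
3. R. L. Dobrushin, Funct. Anal. Appl. **13** (1979), 115.
4. M. Duerinckx and P.-E. Jabin, *A duality method for mean-field limits with singular interactions: The 2D Vlasov–Poisson equation and fluctuations*, arXiv:2608.04104.
5. Z. He and Z. Lin, *The mean-field limit for the three-dimensional Coulomb system with independent initial data*, arXiv:2612.42283.
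6. O. E. Lanford, *Time evolution of large classical systems*, Lecture Notes in Physics **38**, Springer, 1975.
7. Y. Deng, Z. Hani and X. Ma, *Long time derivation of the Boltzmann equation from hard sphere dynamics*, arXiv:2408.07818.
8. B. Kazandjian, E. Pozzoli and M. Sigalotti, *Orbits and attainable Hamiltonian diffeomorphisms of mechanical Liouville equations*, arXiv:2509.24960.
9. A. Agrachev and A. Sarychev, J. Math. Fluid Mech. **7** (2005), 108.
10. A. Duca and V. Nersesyan, *Bilinear control and growth of Sobolev norms for the nonlinear Schrödinger equation*, J. Eur. Math. Soc. **27** (2025).
11. P. D. Lax, Commun. Pure Appl. Math. **24** (1971), 133.
12. D. H. Gottlieb, Proc. Amer. Math. Soc. **17** (1966), 1233.
13. C. H. Bennett, IBM J. Res. Dev. **17** (1973), 525.
14. E. Fredkin and T. Toffoli, Int. J. Theor. Phys. **21** (1982), 219.
15. J. L. Dodd, M. A. Nielsen, M. J. Bremner and R. T. Thew, Phys. Rev. A **65** (2002), 040301.
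16. A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.
17. C. S. Gardner, Phys. Fluids **6** (1963), 839.
18. S. van der Meer, Rev. Mod. Phys. **57** (1985), 689.
19. E. T. Jaynes, Am. J. Phys. **33** (1965), 391.
20. R. Alicki and M. Fannes, Phys. Rev. E **87** (2013), 042123.
21. H. Wilming, *Entropy and reversible catalysis*, arXiv:2012.05573.
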